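\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\hp}{hp}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{Tight bounds for monochromatic tree covers\\ and a Helly-type problem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

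\begin{abstract}
How large can the cover number of an $r$-uniform hypergraph be if every $k$ of its edges can be covered by $r$ vertices? Buci\'c, Kor\'andi and Sudakov showed that the partite version of this question governs the number of monochromatic trees needed to cover an $r$-edge-coloured random graph, and they answered it up to a logarithmic factor. We answer both versions up to an absolute constant factor, for all $k>r$, by showing that the logarithmic factor in their upper bound is necessary. In particular, the answer has order $r^2$ for as long as $k$ is polynomial in $r$. This determines the order of the tree cover number of random graphs. It also closes the gap in recent bounds of Di Braccio and Patel for tree covers of graphs with large minimum degree and, in a wide range, for cycle partitions of such graphs.
\end{abstract}

\section{Introduction}

How does the number of monochromatic trees needed to cover an edge-coloured graph depend on the density of the graph? Write $\tc_r(G)$ for the least $t$ such that, however the edges of $G$ are coloured with $r$ colours, some $t$ monochromatic trees cover $V(G)$. For a complete graph the $r$ stars at one vertex give $\tc_r(K_n)\le r$, but sparser graphs may need many more trees.

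Buci\'c, Kor\'andi and Sudakov \cite{BKS} related this parameter to a local-to-global problem on hypergraph covers, and obtained upper and lower bounds that differ by a logarithmic factor. They asked for the true behaviour in \cite[Section 7]{BKS}. In this paper we give a construction that matches their upper bound. All our main results are new lower bounds; the matching upper bounds come from earlier work.

The answer is expressed by the function
\[
F(r,k)=r+\frac{r^2}{\log k}\,\log\left(1+\frac{r}{\log k}\right),\qquad k>r\ge 2.
\]
Logarithms are natural, and the constants in $O$, $\Omega$ and $\Theta$ are absolute unless a subscript indicates otherwise.

\subsection{Covering random graphs}

The study of $\tc_r(\Gnp)$ was started by Bal and DeBiasio \cite{BD} and continued by Kohayakawa, Mota and Schacht \cite{KMS}. The natural scale for $p$ is given by the values $(\log n/n)^{1/k}$, at which every $k$ vertices acquire a common neighbour. Between the $k$th and the $(k+1)$st of these values, for $r<k\le e^r$, it was shown in \cite[Theorem 1.4 and Corollary 5.5]{BKS} that with high probability (w.h.p.)
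\begin{equation}\label{eq:old}
\frac{r^2}{20\log k}\le \tc_r(\Gnp)\le \frac{16r^2}{\log k}\,\log\frac{4r}{\log k}.
\end{equation}
Brada\v{c} and Buci\'c \cite{BB} later sharpened the link with hypergraphs. They found the threshold for $\tc_3(\Gnp)\le 3$, and proved that $r^2$ trees suffice as soon as $\tc_r(\Gnp)$ is bounded. The order of magnitude, however, was known only when $k$ is linear or at least exponential in $r$. We find it for every $k$.

\begin{thm}\label{thm:random}
For all integers $k>r\ge2$ there are $c,C>0$ such that if $\left(\frac{C\log n}{n}\right)^{1/k}<p<\left(\frac{c\log n}{n}\right)^{1/(k+1)}$, then w.h.p.\ $\tc_r(\Gnp)=\Theta(F(r,k))$.
\end{thm}

For fixed $d>1$ and $r<k\le r^d$ we have $F(r,k)=\Theta_d(r^2)$. So the quadratic behaviour, established in \cite[Theorem 1.3]{BKS} for $k$ linear in $r$, persists for all polynomial $k$. For fixed $\eps>0$ and all $r^{1+\eps}\le k\le e^{r^{1-\eps}}$, Theorem \ref{thm:random} improves the known lower bound by a factor of order $\log r$.

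\subsection{Covering partite hypergraphs}

A \emph{cover} of a hypergraph $H$ is a vertex set meeting every edge, and $\tau(H)$ is the least size of a cover. A \emph{transversal} of an $r$-partite $r$-graph is a set with exactly one vertex in each part. Following \cite{BKS}, let $\hp_r(k)$ be the maximum of $\tau(H)$ over the $r$-partite $r$-graphs $H$ in which every set of at most $k$ edges is covered by a transversal. Theorem \ref{thm:random} is a consequence of the following result.

\begin{thm}\label{thm:partite}
For all integers $k>r\ge 2$ we have $\hp_r(k)=\Theta(F(r,k))$.
\end{thm}

\subsection{Covering graphs of large minimum degree}

Let $\tc_r(\delta)$ be the limit superior, as $n\to\infty$, of the largest value of $\tc_r(G)$ over $n$-vertex graphs with minimum degree at least $(1-\delta)n$. Define $\cp_r(\delta)$ in the same way, with partitions into monochromatic cycles in place of tree covers (single vertices and edges count as cycles). With $m=r/\log(1/\delta)$, Di Braccio and Patel \cite[Theorems 1.2 and 1.4]{DP} recently proved that for $0<\delta<1/2$,
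\begin{equation}\label{eq:DP}
\Omega(r\lceil m\rceil)\le \tc_r(\delta)\le O\big(r\lceil m\log(1+m)\rceil\big)
\quad\text{and}\quad
\tc_r(\delta)\le\cp_r(\delta)\le O\big(r\lceil m\rceil\log r\big).
\end{equation}
Kor\'andi, Lang, Letzter and Pokrovskiy \cite{KLLP} had earlier shown that $\cp_r(\delta)=O(r^2)$ for all such $\delta$. Our construction removes the gap for trees entirely, and removes it for cycles unless $\delta$ is very small.

\begin{thm}\label{thm:degree}
For all $r\ge2$ and $0<\delta<1/2$ we have $\tc_r(\delta)=\Theta(F(r,r/\delta))$. If also $\delta\ge e^{-r^{1-\eps}}$ for a fixed $\eps>0$, then
\[
\cp_r(\delta)=\Theta_\eps\left(\frac{r^2\log r}{\log(r/\delta)}\right).
\]
\end{thm}

\subsection{Covering general hypergraphs}

Let $\h_r(k,\ell)$ be the maximum of $\tau(H)$ over the $r$-graphs $H$ in which every set of at most $k$ edges has a cover of size at most $\ell$. This parameter goes back to Erd\H{o}s, Hajnal and Tuza \cite{EHT}, and was studied for fixed $\ell$ by Erd\H{o}s, Fon-Der-Flaass, Kostochka and Tuza \cite{EFKT}. The general lower bounds in \cite{BKS} come from complete $r$-graphs and their disjoint unions. We show that one can do better.

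\begin{thm}\label{thm:general}
Let $r\ge2$ and $1\le\ell<k\le e^\ell$ be integers. Then
\[
\h_r(k,\ell)=\Omega\left(\ell+\frac{r\ell}{\log k}\log\left(1+\frac{\ell}{\log k}\right)\right),
\]
and this is tight up to an absolute constant factor whenever $r\le\max\{\ell,\sqrt k\}$. Moreover, $\h_r(k,r)=\Theta(F(r,k))$ for all $k>r$.
\end{thm}

\subsection{Organisation of the paper}

Section \ref{sec:prelim} lists the known results we need. Section \ref{sec:family} contains the main construction, a set system that still covers almost all of its ground set efficiently after many of its sets are deleted. We use it in Section \ref{sec:general} to prove Theorem \ref{thm:general}. In Section \ref{sec:partite} we make the examples $r$-partite and deduce Theorems \ref{thm:random}--\ref{thm:degree}. Some open problems are collected in Section \ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

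We often \emph{pad} a hypergraph by adding to each edge new vertices that lie in no other edge. If all edges are non-empty, this does not change the cover number, since a new vertex in a cover can be replaced by an old vertex of the same edge.

The parameters $\h_r(k,\ell)$ and $\hp_r(k)$ are non-increasing in $k$, and $\hp_r(k)\le \h_r(k,r)$. We use two results from \cite{BKS}.

\begin{thm}[{\cite[Theorem 1.5]{BKS}}]\label{thm:connection}
For all integers $k>r\ge2$ there are $c,C>0$ such that the following hold w.h.p.\ for $G\sim\Gnp$. If $np^k>C\log n$ then $\tc_r(G)\le\hp_r(k)$, and if $np^{k+1}<c\log n$ then $\tc_{r+1}(G)\ge\hp_r(k)+1$.
\end{thm}

\begin{thm}[{\cite[Observation 5.1 and Theorem 5.3]{BKS}}]\label{thm:upper}
For $r\ge2$ and $k>\ell$ we have $\ell\le\h_r(k,\ell)\le r\ell$. If $t$ is an integer with $\ell\le t\le r\ell$ and $k\ge\binom{r+t}{t}^{1/\lfloor t/\ell\rfloor}\cdot2r\ell\log(r\ell)$, then $\h_r(k,\ell)\le t$.
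\end{thm}

Let $\Psi(t)$ be the probability that a standard normal variable is at least $t$. For $s\ge0$ and $t\ge3$ we have the standard estimates
\begin{equation}\label{eq:tails}
\Psi(s)\le e^{-s^2/2},\qquad \Psi(t)\ge e^{-t^2},\qquad \Psi(t+s)\le e^{-ts}\Psi(t).
\end{equation}
The second follows by integrating the density over $[t,t+1]$, and the third by shifting the variable of integration. We also need the Gaussian isoperimetric inequality.

\begin{thm}[Borell \cite{Borell}; Sudakov and Tsirelson \cite{ST}]\label{thm:iso}
Let $v$ be a standard Gaussian vector in a Euclidean space, and let $\Gamma$ be a Borel set with $\pr(v\in\Gamma)\ge1/2$. Then $\pr(\operatorname{dist}(v,\Gamma)\ge t)\le\Psi(t)$ for all $t>0$.
\end{thm}

For functions on $[n]$, the mean $\bar f$, the inner product and the norm $\|f\|$ are taken with respect to the uniform probability measure. Lists may contain repetitions, and a random element of a list is chosen uniformly.

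\begin{lem}\label{lem:expander}
There is $n_0$ such that for all $n\ge n_0$ and $j\ge1$ there is a list $\Pi$ of $16^j$ permutations of $[n]$ for which the operator $Pf=\E_{\pi\in\Pi}\,f\circ\pi$ satisfies $\|Pf\|\le2^{-j}\|f\|$ whenever $\bar f=0$.
\end{lem}
\begin{proof}
By Friedman's theorem \cite{Friedman}, the $16$-regular multigraph formed by eight random permutations and their inverses w.h.p.\ has all non-trivial eigenvalues at most $2\sqrt{15}+0.1<8$ in absolute value. This gives the case $j=1$. In general, take all products of $j$ of these $16$ permutations.
\end{proof}

The last lemma is the basic fact behind cuckoo hashing \cite{PR}. We include its short proof.

\begin{lem}\label{lem:cuckoo}
Choose at most $r/20$ two-element subsets of $[r]$ independently and uniformly at random. With probability at least $1-1/r$ they have a system of distinct representatives.
\end{lem}
\begin{proof}
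Otherwise, by Hall's theorem, some $j+1$ of the pairs lie in a set of size $j$. The probability of this is at most
\[
\sum_{j\ge1}\left(\frac{er}{j}\right)^j\left(\frac{er}{20j}\right)^{j+1}\left(\frac jr\right)^{2j+2}
=\frac{e}{20r}\sum_{j\ge1}j\left(\frac{e^2}{20}\right)^j<\frac1r.\qedhere
\]
\end{proof}

\section{A robust covering system}\label{sec:family}

We work in the dual setting, where the vertices of the hypergraph are subsets of a ground set, and an edge is a small collection of subsets that covers almost every point.

\begin{defn}
A \emph{weighted family} $w$ on a finite set $U$ assigns a weight $w(A)\ge0$ to each $A\subseteq U$. Its \emph{members} are the sets of positive weight. Its \emph{load} is $\max_{x\in U}\sum_{A\ni x}w(A)$, and its \emph{degree} is the largest number of members containing one point. For a collection $\cD$ of sets, $w(\cD)$ denotes their total weight.
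\end{defn}

\begin{thm}\label{thm:family}
There is an absolute constant $C$ with the following property. For every integer $n\ge C$ and real $L\ge C$ there are an integer $u$ with $L^{1/C}\le u\le L$ and a weighted family on a set $U$ of $nu$ points such that:
\begin{enumerate}
\item[(a)] the load is at most $C$, the degree is at most $L$, and all members have size between $1$ and $u$;
\item[(b)] whenever members of total weight at most $n/100$ are deleted, there are at most $100n$ remaining members that together cover all but at most $100n$ points.
\end{enumerate}
\end{thm}

Independent random sets of size $u$ would cover this much only after about $n\log u$ of them had been chosen. The saving of $\log u$, with degree polynomial in $u$, is the source of our improvement. To analyse deletions we use the following notion.

\begin{defn}
A \emph{cost function} on $U$ is a map $\kappa\colon2^U\to[0,\infty)$ that is monotone, satisfies $\kappa(A\cup B)\le\kappa(A)+\kappa(B)$ and $\kappa(\emptyset)=0$, and is at most $1$ on singletons. A set $A$ is \emph{expensive} if $\kappa(A)>1$, and $\cE$ denotes the collection of expensive sets.
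\end{defn}

The relevant example is the least number of remaining members and singletons needed to cover $A$. Our goal is thus a family for which $w(\cE)\le n/100$ forces $\kappa(U)\le100n$.

The family will be defined by a random process in three stages. First we split $U$ into $n$ blocks, whose costs are polylogarithmic in $u$ in the mean square sense. Next we cut each block into polylogarithmically many pieces, in such a way that almost all blocks have only pieces of cost at most $3$. The mean square bound pays for the exceptional blocks. Finally we join the pieces along walks in an expander, obtaining $n$ sets whose average cost is bounded. The process does not depend on $\kappa$, and it has only $u^{O(1)}$ outcomes, which keeps the degree small.

\subsection{Cutting a block into cheap pieces}

The geometry in this step has several precedents. The use of concentration of measure goes back to Bollob\'as and Erd\H{o}s \cite{BE}, and it was applied to the related problem of limits to dependent random choice in \cite{KS,IJLT}. Moving a half-space so that it loses just one point is an idea close to the Ruzsa--Szemer\'edi graphs of Fischer et al.\ \cite{FLNRRS}, and we exploit the curvature of the sphere as Behrend \cite{Behrend} did.

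\begin{lem}\label{lem:gauss}
Let $a\ge2$, $d\ge1$ and $K\ge4$ be integers, let $N=(5\sqrt{d+1})^{d+1}$, and let $X$ be a set with $1\le|X|\le\min\{a^d,e^K\}$. There exist
\begin{itemize}
\item a weighted family $w$ on $X$ with load at most $1$ and at most $N$ members, and
\item a list of $\lceil6KN\rceil$ partitions of $X$, each with at most $K^{2400a^4}$ parts,
\end{itemize}
such that the following holds for every $\cD\subseteq2^X$. For all but at most a $(1+w(\cD))/K$ proportion of the partitions, each part $Z$ satisfies $|Z\setminus Y|\le1$ for some $Y\in 2^X\setminus\cD$.
\end{lem}
\begin{proof}
By comparing volumes, a maximal $(1/a)$-separated subset of the unit ball of $\mathbb R^d$ has at least $a^d$ points. Lifting it to a hemisphere does not decrease distances. So we may take $X$ to consist of unit vectors in $\mathbb R^{d+1}$ with pairwise distances at least $1/a$. Put $s=\sqrt{2\log(4K)}\ge2$ and $t=24a^2s$.

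Let $B$ be the ball of radius $2\sqrt{d+1}$ about the origin, and fix a maximal $1$-separated subset of $B$. Again by volume, it has at most $N$ points. For $v\in B$ let $\hat v$ be the nearest of these points, with ties broken in a fixed order, and set
\[
Y(v)=\{x\in X:\langle\hat v,x\rangle\ge s+1\}.
\]
There are at most $N$ different sets $Y(v)$. Since $|v-\hat v|\le1$, we have
\begin{equation}\label{eq:Y}
\langle v,x\rangle\ge s\ \text{ for }x\in Y(v),\qquad \langle v,x\rangle<2s\ \text{ for }x\in X\setminus Y(v).
\end{equation}
With $v$ a standard Gaussian vector, define $w(Y)=4K\cdot\pr(v\in B\text{ and }Y(v)=Y)$. By \eqref{eq:Y} and \eqref{eq:tails}, the load is at most $4K\Psi(s)\le1$.

Next we define a random partition. Let $J=\lceil2K/\Psi(t)\rceil$, so that
\[
J\le3K/\Psi(t)\le3Ke^{t^2}=3K(4K)^{1152a^4}\le K^{2400a^4}.
\]
Take independent standard Gaussian vectors $v_1,\dots,v_J$ and let $Z_i=\{x\in X:\langle v_i,x\rangle\ge t\}$. If these sets cover $X$, partition $X$ by assigning each point to the first $Z_i$ containing it. Otherwise use the partition with one part. The second case has probability at most $|X|e^{-2K}\le e^{-K}\le1/(4K)$.

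Fix $\cD$. We may assume that $w(\cD)\le K$, as otherwise the assertion is empty. Markov's inequality gives $\pr(v\notin B)\le1/4$, so the set $\Gamma=\{v\in B:Y(v)\notin\cD\}$ has Gaussian measure at least $1/2$. By Theorem \ref{thm:iso} and \eqref{eq:tails}, the probability that some $v_i$ is at distance at least $t+s$ from $\Gamma$ is at most
\[
J\Psi(t+s)\le3Ke^{-ts}=3K(4K)^{-48a^2}\le1/(4K).
\]
Call the experiment \emph{successful} for $\Gamma$ if the $Z_i$ cover $X$ and every $v_i$ is at distance less than $t+s$ from $\Gamma$. It fails with probability at most $1/(2K)$.

A successful experiment gives a partition with the required property. Indeed, given $i$, choose $v\in\Gamma$ with $|v_i-v|<t+s$, and put $z=(v_i-v)/(t+s)$. For $x\in Z_i\setminus Y(v)$, \eqref{eq:Y} gives $\langle z,x\rangle>(t-2s)/(t+s)$, and so
\[
|x-z|^2\le2-2\langle z,x\rangle<\frac{6s}{t+s}<\frac1{4a^2}.
\]
Two such points would be at distance less than $1/a$. Hence $|Z_i\setminus Y(v)|\le1$.

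Finally, form the list by running the experiment $\lceil6KN\rceil$ times independently. For a fixed $\Gamma$, Chernoff's bound shows that the proportion of failures exceeds $1/K$ with probability at most $e^{-N}$. The set $\Gamma$ depends only on which of the sets $Y(v)$ lie in $\cD$, so there are at most $2^N$ possibilities for it. Therefore some list works for every $\cD$.
\end{proof}

For the rest of this section, $M$ is an integer larger than a suitable absolute constant, and
\[
d=M^5,\qquad u=M^d,\qquad K=(Md)^2=M^{12},\qquad D=12\cdot2400\cdot2^4.
\]
With these values, $N=u^{O(1)}$ in Lemma \ref{lem:gauss}. A single application of the lemma to a set of size $u$ produces too many parts, so we apply it a second time to the set of parts. This is analogous to the composition of probabilistically checkable proofs \cite{AS}.

\begin{cor}\label{cor:pieces}
Let $|X|=u$. There are a weighted family $w_X$ on $X$, with load at most $2$ and $u^{O(1)}$ members, and a random partition of $X$ into $M^D$ labelled, possibly empty parts, taking $u^{O(1)}$ values, such that the following holds. For every cost function on $X$, the probability that some part costs more than $3$ is at most $(2+w_X(\cE))/K$.
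\end{cor}
\begin{proof}
Apply Lemma \ref{lem:gauss} to $X$ with $a=M$. Let $w$ be the resulting family and $\cP$ a random partition from the list, with empty parts discarded. Then $|\cP|\le K^{2400M^4}\le2^d$, as $M$ is large. So for each $\cP$ we can apply the lemma to the set $\cP$ with $a=2$. Identifying a set of parts with its union, we get a family $w_\cP$ on $X$ and a list of coarsenings of $\cP$, each with at most $K^{2400\cdot2^4}=M^D$ parts. Let $\mathcal Q$ be a random partition from this list, and put $w_X=w+\E\,w_\cP$. The bounds on the load, the number of members and the number of values of $\mathcal Q$ are immediate.

Now use the lemma with $\cD=\cE$. Except with probability at most $(1+w(\cE))/K$, every part of $\cP$ is contained in the union of a set of cost at most $1$ and a single point, so it costs at most $2$. Except with probability at most $(1+\E\,w_\cP(\cE))/K$, every part of $\mathcal Q$ is contained in the union of a set of cost at most $1$ and a single part of $\cP$. If neither exception occurs, all parts of $\mathcal Q$ cost at most $3$.
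\end{proof}

\subsection{Merging along an expander}

Let $n\ge n_0$ and $|U|=nu$. Take $\Pi$ and $P$ from Lemma \ref{lem:expander}, with $j$ chosen so that $M^3\le2^j<2M^3$. Then $q=|\Pi|$ is a power of two with $M\le q\le16M^{12}$, and
\begin{equation}\label{eq:gap}
\|Pf\|\le M^{-3}\|f\|\qquad\text{whenever }\bar f=0.
\end{equation}

An \emph{array of depth $j$} is a partition of $U$ into possibly empty \emph{entries} $Z(\xi,g)$, indexed by words $\xi\in[M]^j$ and by $g\in[n]$. To \emph{merge} it along a tuple $(\pi_1,\dots,\pi_M)$ of permutations of $[n]$ is to form the array of depth $j-1$ with entries
\[
Z'(\xi,g)=\bigcup_{i=1}^MZ(i\xi,\pi_i(g)).
\]
We use two kinds of random tuples.
\begin{itemize}
\item For a \emph{line tuple}, index $\Pi$ by the field $\mathbb F_q$, fix distinct $z_1,\dots,z_M\in\mathbb F_q$, choose $(y,y')\in\mathbb F_q^2$ uniformly, and let $\pi_i$ have index $y+y'z_i$. The $\pi_i$ are pairwise independent random elements of $\Pi$, and there are $q^2$ outcomes.
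\item For a \emph{walk tuple}, let $\pi_1$ be the identity and $\pi_{i+1}=\sigma_i\circ\pi_i$, where $\sigma_1,\dots,\sigma_{M-1}$ are independent random elements of $\Pi$. There are $q^{M-1}$ outcomes.
\end{itemize}

Start with a fixed array of depth $d$ whose entries are the singletons of $U$, and merge $d$ times along independent line tuples. The last array consists of $n$ sets $W_1,\dots,W_n$ of size $u$, which we call \emph{blocks}. Let $w_1(A)$ be $1/d$ times the expected number of occurrences of $A$ as an entry of the $d$ arrays produced. Then $w_1$ has load $1$.

\begin{lem}\label{lem:blocks}
If $\kappa$ is a cost function on $U$ with $w_1(\cE)\le n$, then $\E\big[\big(\frac1n\sum_{g}\kappa(W_g)^2\big)^{1/2}\big]\le4Md$.
\end{lem}
\begin{proof}
For an entry $Z$ of any of the arrays, let $\nu(Z)$ be the number of expensive entries, from all the arrays, that are contained in $Z$. We claim that $\kappa(Z)\le1+M\nu(Z)$. This is clear if $Z$ is not expensive, in particular for singletons. Otherwise, induction applied to the $M$ entries forming $Z$ gives $\kappa(Z)\le M+M(\nu(Z)-1)$.

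Write $\nu(W_g)=\sum_{j=1}^d\nu_j(g)$, where $\nu_j(g)$ counts only the entries produced by the $j$th merge. Let $\mu_jn$ be the total number of expensive entries produced by that merge. The assumption on $w_1$ says that $\sum_j\E\mu_j\le d$.

Fix $j$ and condition on the first $j$ merges. For the current array and each later one, let $f_\xi(g)$ be the number of expensive entries of the $j$th merge that are contained in the entry with index $(\xi,g)$, and write $\tilde f_\xi=f_\xi-\bar f_\xi$. Initially the $f_\xi$ are indicator functions, so $\sum_\xi\bar f_\xi=\mu_j$ and $\sum_\xi\|\tilde f_\xi\|^2\le\mu_j$. A merge replaces these functions by $f'_\xi=\sum_if_{i\xi}\circ\pi_i$, which preserves the sum of the means. Averaging over the line tuple, pairwise independence and \eqref{eq:gap} give
\[
\E\|\tilde f'_\xi\|^2=\sum_i\|\tilde f_{i\xi}\|^2+\sum_{i\ne i'}\langle P\tilde f_{i\xi},P\tilde f_{i'\xi}\rangle\le(1+M^{-5})\sum_i\|\tilde f_{i\xi}\|^2.
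\]
After the last merge only the function $\nu_j$ is left. Since $(1+M^{-5})^d\le3$, the conditional expectation of $\|\nu_j\|^2$ is at most $\mu_j^2+3\mu_j\le(\mu_j+2)^2$. By Jensen's inequality, and removing the conditioning, $\E\|\nu_j\|\le\E\mu_j+2$. The expectation in the lemma is therefore at most $1+M\sum_j\E\|\nu_j\|\le1+3Md$.
\end{proof}

For walk tuples we need a tail estimate. Its proof adapts the first passage argument of Hoffmann-J{\o}rgensen \cite{HJ}, with expansion in place of independence.

\begin{lem}\label{lem:walk}
Let $\kappa$ be a cost function, and let $Z(i,g)$, for $i\in[M]$ and $g\in[n]$, be sets of cost at most $3$. Take a walk tuple and an independent uniform $g\in[n]$, and put $R=\bigcup_iZ(i,\pi_i(g))$. If $\pr(\kappa(R)>3)\le1/12$, then
\[
\E\big[\kappa(R)\mathbf 1_{\kappa(R)>3}\big]\le18\,\pr(\kappa(R)>3).
\]
\end{lem}
\begin{proof}
The sequence $g_i=\pi_i(g)$ is a Markov chain with transition operator $P$, and each $g_i$ is uniform. Let $R_{\le i}$ and $R_{>i}$ be the unions of the sets $Z(j,g_j)$ with $j\le i$ and $j>i$ respectively. Put $\beta(\lambda)=\pr(\kappa(R)>\lambda)$, and fix $\lambda\ge3$.

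Let $I$ be the least $i$ with $\kappa(R_{\le i})>\lambda$, with $I=\infty$ if there is none. If $\kappa(R)>3\lambda$, then $I$ is finite and $\kappa(R_{\le I})\le\lambda+3\le2\lambda$, so $I<M$ and $\kappa(R_{>I})>\lambda$. For $i<M$ define
\[
f_i(y)=\pr(I=i\mid g_i=y),\qquad\varphi_i(y)=\pr(\kappa(R_{>i})>\lambda\mid g_{i+1}=y).
\]
These functions take values in $[0,1]$, and monotonicity of $\kappa$ gives $\sum_i\bar f_i\le\beta(\lambda)$ and $\bar\varphi_i\le\beta(\lambda)$. In particular $\|f_i\|^2,\|\varphi_i\|^2\le\beta(\lambda)$. The event $I=i$ depends only on $g_1,\dots,g_i$, so the Markov property and \eqref{eq:gap} give
\[
\beta(3\lambda)\le\sum_{i<M}\langle f_i,P\varphi_i\rangle\le\sum_{i<M}\big(\bar f_i\bar\varphi_i+M^{-3}\|f_i\|\|\varphi_i\|\big)\le\beta(\lambda)^2+M^{-2}\beta(\lambda)\le\frac{\beta(\lambda)}6.
\]
Thus $\beta(3^{j+1})\le6^{-j}\beta(3)$ for all $j\ge0$, and the expectation in question is at most $\sum_{j\ge0}3^{j+2}6^{-j}\beta(3)=18\beta(3)$.
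\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}

\begin{proof}
For each $u$-element set $W\subseteq U$, fix a bijection with the set $X$ of Corollary \ref{cor:pieces}, and let $w_W$ be the corresponding copy of $w_X$. Run the following process, making all random choices independently.
\begin{enumerate}
\item Generate the blocks $W_1,\dots,W_n$ as above.
\item Draw one partition of $X$ from Corollary \ref{cor:pieces}, label its parts by $[M]^D$, and copy it into every block. Let $Z_0(\xi,g)$ be the part of $W_g$ with label $\xi$. This is an array of depth $D$.
\item Merge $D$ times along walk tuples, obtaining arrays $Z_1,\dots,Z_D$.
\end{enumerate}
Put $w_2=\E\sum_gw_{W_g}$, and let $w_3(A)$ be the expected number of occurrences of $A$ as an entry of $Z_1,\dots,Z_D$. Our family is $w=w_1+w_2+w_3$, with the weight of the empty set reset to zero.

The load of $w$ is at most $3+D$. The process has at most $q^{2d}\cdot u^{O(1)}\cdot q^{DM}=u^{O(1)}$ outcomes, and each contributes $u^{O(1)}$ members through a given point. So the degree is at most $u^{C'}$ for an absolute constant $C'\ge1$. Each entry in the third stage is a union of copies of distinct parts of one partition of $X$, and every other member lies in a block. Hence all members have size at most $u$.

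Given $L$, take the largest $M$ for which $u=M^{M^5}$ satisfies $u^{C'}\le L$. Replacing $M$ by $M+1$ at most squares $u$, so $u\ge L^{1/(2C')}$. This proves (a) when $C$ is large enough.

For (b), delete members of total weight at most $n/100$. Let $\kappa(A)$ be the least number of sets, each a remaining member or a singleton, whose union contains $A$. This is a cost function, and every expensive member has been deleted, so $w(\cE)\le n/100$. It suffices to prove that $\kappa(U)\le100n$.

Call a block \emph{bad} if one of its parts in the second stage costs more than $3$, and let $B_0$ be the union of the bad blocks. Conditioning on the first stage and applying Corollary \ref{cor:pieces} to each block, we see that the expected number of bad blocks is at most $(2n+w_2(\cE))/K\le3n/K$. By Markov's inequality and Lemma \ref{lem:blocks}, with probability at least $3/5$ there are at most $15n/K$ bad blocks and $\sum_g\kappa(W_g)^2\le(20Md)^2n$. In this case the Cauchy--Schwarz inequality gives
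\begin{equation}\label{eq:bad}
\kappa(B_0)\le\sqrt{15n/K}\cdot20Md\sqrt n\le80n.
\end{equation}

For $i=1,\dots,D$, consider the entries $Z$ of $Z_i$ with $\kappa(Z\setminus B_{i-1})>3$. Let $B_i$ be their union together with $B_{i-1}$, and let $T_i$ be the sum of $\kappa(Z\setminus B_{i-1})$ over these entries. Then $\kappa(B_i)\le\kappa(B_{i-1})+T_i$. Also, for each $0\le i\le D$, every entry $Z$ of $Z_i$ satisfies $\kappa(Z\setminus B_i)\le3$. As $Z_D$ has $n$ entries,
\begin{equation}\label{eq:total}
\kappa(U)\le\kappa(B_0)+\sum_{i=1}^DT_i+3n.
\end{equation}

Let $\beta_in$ be the conditional expectation of the number of expensive entries of $Z_i$, given all choices made before the merge that creates $Z_i$. Then $\sum_i\E\beta_i=w_3(\cE)/n\le1/100$.

Condition on such a history with $\beta_i\le1/12$. This fixes $Z_{i-1}$ and $B_{i-1}$. The map $\kappa'(A)=\kappa(A\setminus B_{i-1})$ is a cost function with $\kappa'\le\kappa$, and it is at most $3$ on all entries of $Z_{i-1}$. For uniform $g\in[n]$, the probabilities $\pr(\kappa'(Z_i(\xi,g))>3)$, summed over $\xi\in[M]^{D-i}$, total at most $\beta_i$. So Lemma \ref{lem:walk} applies to $\kappa'$ for each $\xi$. Summing over $\xi$ shows that the conditional expectation of $T_i$ is at most $18\beta_in$. Therefore
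\[
\E\sum_{i=1}^DT_i\mathbf 1_{\beta_i\le1/12}\le0.18n.
\]
By Markov's inequality, with probability at least $1-0.12-0.18=0.7$ all the $\beta_i$ are at most $1/12$ and $\sum_iT_i\le n$. Since $0.7+3/5>1$, some outcome satisfies both this and \eqref{eq:bad}. Now \eqref{eq:total} gives $\kappa(U)\le84n$.
\end{proof}

\section{Results for general hypergraphs}\label{sec:general}

Say that a non-empty finite list of vertex sets has \emph{error at most $\eps$} for a hypergraph $H$ if each edge of $H$ is disjoint from at most an $\eps$ proportion of the sets. If $k\eps<1$, then by the union bound any $k$ edges are covered by one set from the list. The local condition is verified in the same way in \cite[Lemma 5.8]{BKS}.

\begin{prop}\label{prop:base}
There are absolute constants $0<c\le1$ and $r_0$ such that for all $r,\ell\ge r_0$ there is an $r$-graph $H$ with $\tau(H)\ge cr\ell$ that has a list of sets of size at most $\ell$ with error at most $\ell^{-c}$.
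\end{prop}
\begin{proof}
Apply Theorem \ref{thm:family} with $n=\lfloor r/100\rfloor$ and $L=\ell/2$. For each member $A$ take $\lceil\ell w(A)/(2C)\rceil$ vertices, called copies of $A$. The edges are the sets of at most $r$ vertices whose members cover all but at most $100n$ points of $U$. They are non-empty because $u>100$.

For $x\in U$ let $S_x$ consist of all copies of all members containing $x$. Then $|S_x|\le\ell/2+L=\ell$. An edge meets $S_x$ whenever its members cover $x$. So the list $(S_x)_{x\in U}$ has error at most $100/u\le\ell^{-c}$, for a suitable $c$.

Let $T$ be a set of at most $\ell n/(200C)$ vertices, and delete the members all of whose copies lie in $T$. Their total weight is at most $2C|T|/\ell\le n/100$, so part (b) of Theorem \ref{thm:family} yields an edge disjoint from $T$. Hence the cover number exceeds $\ell n/(200C)\ge cr\ell$. Finally, pad all edges to size $r$.
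\end{proof}

To reduce the error we use a product modelled on the hypergraphs $H_{r,t,m}$ of \cite[Section 6.2]{BKS}. Take $2s$ disjoint copies of $H$, and let $H^{(s)}$ be the hypergraph whose edges are all unions of $s$ edges from distinct copies.

\begin{obs}\label{obs:product}
We have $\tau(H^{(s)})\ge s\,\tau(H)$. If a list has error at most $\eps$ for $H$, then the list of all unions of $2s$ of its sets, one in each copy, has error at most $\eps^s$ for $H^{(s)}$.
\end{obs}
\begin{proof}
A cover of $H^{(s)}$ fails to cover at most $s-1$ of the copies, so it covers more than $s$ of them. The second statement holds because, in a random union, the sets in different copies are independent.
\end{proof}

The following choice of $s$ will be used twice. Let $c\in(0,1]$ be an absolute constant, let $k\ge2$ and $k>\ell$, and suppose that $m=\ell/\log k$ exceeds a sufficiently large absolute constant $m_0$. Then $m\le\ell<k$, so the integer $s=\lceil2\log k/(c\log m)\rceil$ satisfies
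\begin{equation}\label{eq:s}
s\le\frac{3\log k}{c\log m}\le\frac{\log k}4,\qquad\left\lfloor\frac{\ell}{2s}\right\rfloor\ge m,\qquad m^{-cs}\le k^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $m=\ell/\log k\ge1$. As $\h_r(k,\ell)\ge\ell$, for the lower bound it suffices to show that $\h_r(k,\ell)=\Omega(rm\log(1+m))$.

If $m\le m_0$, take the complete $r$-graph on $r+\lfloor r/2\rfloor$ vertices. Its cover number exceeds $r/2$, and $\ell$ independent random vertices miss a given edge with probability at most $3^{-\ell}<1/k$. This settles the case $m\le m_0$.

If $m>m_0$, take $c$ from Proposition \ref{prop:base} and $s$ as in \eqref{eq:s}, and let $r'=\lfloor r/s\rfloor$ and $\ell'=\lfloor\ell/(2s)\rfloor\ge m$. If $r'<r_0$, then $r=O(s)$, so $rm\log(1+m)=O(\ell)$ and we are done. Otherwise let $H$ be given by Proposition \ref{prop:base} for $r'$ and $\ell'$, and pad the edges of $H^{(s)}$ to size $r$. By Observation \ref{obs:product}, the result has a list of sets of size at most $\ell$ with error at most $m^{-cs}<1/k$. Its cover number is at least $scr'\ell'=\Omega(r\ell/s)=\Omega(rm\log m)$, as required.

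The upper bound is a calculation from Theorem \ref{thm:upper}; for $\ell=r$ it is \cite[Corollary 5.5]{BKS}. Assume that $r\le\max\{\ell,\sqrt k\}$. Let $A$ be a large absolute constant and $t=\ell\lceil Ar\log(4m)/\log k\rceil$. Then $t=O(\ell+rm\log(1+m))$, and we claim that $\h_r(k,\ell)\le t$.

We may assume that $t<r\ell$, which implies $k>(4m)^A$. Thus $k$ is large and $\ell=m\log k\le k^{1/10}$. It follows that $r\le\sqrt k$ and $2r\ell\log(r\ell)\le k^{3/4}$. Next, $x=t/r$ is at least $Am\log(4m)$. The function $x^{-1}\log(e(1+x))$ is decreasing, so its value at $x$ is at most $1/(4m)$ when $A$ is large. Hence
\[
\binom{r+t}{t}^{\ell/t}\le\big(e(1+x)\big)^{\ell/x}\le e^{\ell/(4m)}=k^{1/4},
\]
and Theorem \ref{thm:upper} proves the claim.

Taking $\ell=r$ gives $\h_r(k,r)=\Theta(F(r,k))$ for $r<k\le e^r$. For larger $k$ we have $F(r,k)=\Theta(r)$ and $r\le\h_r(k,r)\le\h_r(\lfloor e^r\rfloor,r)=O(r)$.
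\end{proof}

\section{Results for \texorpdfstring{$r$}{r}-partite hypergraphs}\label{sec:partite}

\subsection{Lower bounds}

We must now distribute the vertices among $r$ parts so that neither the edges nor the sets $S_x$ use any part twice. A random assignment would create many collisions inside each $S_x$. Instead we replace each vertex by two vertices in two random parts. An edge takes both of them, while $S_x$ may choose between them, and Lemma \ref{lem:cuckoo} shows that this choice is enough to avoid all collisions.

\begin{prop}\label{prop:base-partite}
There is an absolute constant $0<c\le1$ such that for all sufficiently large $r$ there is an $r$-partite $r$-graph $H$ with $\tau(H)\ge cr^2$ that has a list of transversals with error at most $r^{-c}$.
\end{prop}
\begin{proof}
Apply Theorem \ref{thm:family} with $n=\lfloor r/20000\rfloor$ and $L=r^{1/3}$. There are at most $nuL\le r^2$ members. Give each member $A$ a set of $b_A=\lceil rw(A)/(40C)\rceil+u$ \emph{tickets}. The members containing a given point have at most $r/40+(u+1)L\le r/20$ tickets in total. Assign to every ticket an independent, uniformly random two-element subset of $[r]$, called its \emph{pair}.

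Call a point $x\in U$ \emph{good} if the pairs of all tickets of all members containing $x$ have a system of distinct representatives. Say that $I\subseteq[r]$ \emph{obstructs} a member if at least half of its tickets have pairs meeting $I$. We claim that with positive probability both of the following hold:
\begin{enumerate}
\item[(i)] at least half of the points are good;
\item[(ii)] every $I\subseteq[r]$ with $|I|\le r/100$ obstructs fewer than $r/u$ members.
\end{enumerate}
By Lemma \ref{lem:cuckoo} and Markov's inequality, (i) fails with probability at most $2/r$. For (ii), a random pair meets a fixed $I$ with probability at most $1/50$. So $I$ obstructs $A$ with probability at most $2^{b_A}50^{-b_A/2}\le3^{-u}$, independently for different members. Since $u\ge r^{1/(3C)}$, we have $r^2\le1.2^u$ for large $r$. Hence (ii) fails with probability at most $2^r(r^23^{-u})^{\lceil r/u\rceil}\le0.8^r$. This proves the claim, and we fix pairs satisfying (i) and (ii).

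For each ticket with pair $\{i,j\}$, create one vertex in part $i$ and one in part $j$. Whenever a collection of tickets has pairwise disjoint pairs, and their members cover all but at most $2r$ points of $U$, form an edge from all vertices of these tickets. Such an edge has at most one vertex in each part, and it is non-empty because $nu>2r$.

To bound the cover number, let $T$ be a set of at most $rn/(8000C)$ vertices. Call a ticket \emph{free} if neither of its vertices is in $T$, and delete each member for which at least half of the tickets are not free. The deleted weight is at most $80C|T|/r\le n/100$. By Theorem \ref{thm:family}, there are at most $100n\le r/200$ remaining members that cover all but at most $r/200$ points.

Go through these members one by one. For each, select a free ticket whose pair avoids all previously selected pairs, and skip the member if there is none. The union $I$ of the selected pairs has size at most $r/100$. More than half of the tickets of a skipped member are free, and the pairs of all these tickets meet $I$, so $I$ obstructs that member. By (ii), the skipped members contain at most $u\cdot r/u=r$ points in total. The selected tickets therefore form an edge disjoint from $T$. So the cover number exceeds $rn/(8000C)\ge cr^2$, for a suitable $c$. Let $H$ be obtained by padding each edge in the parts it misses.

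For each good point $x$, a system of distinct representatives picks one vertex of each ticket of each member containing $x$, with all picked vertices in different parts. Extend them to a transversal $S_x$. If the members of an edge cover $x$, then the edge contains both vertices of one of these tickets, so it meets $S_x$. By (i), the list of the sets $S_x$ has error at most $4r/(nu)=O(1/u)$, which is at most $r^{-c}$ if $c$ is small enough.
\end{proof}

\begin{thm}\label{thm:list}
For every integer $r\ge2$ and real $k>r$ there is an $r$-partite $r$-graph with cover number $\Omega(F(r,k))$ that has a list of transversals with error at most $k^{-2}$.
\end{thm}
\begin{proof}
Put $m=r/\log k$. If $m$ is at most a large absolute constant $m_0$, then $F(r,k)=O(r)$. In this case take $r$ disjoint edges, which are covered by a single transversal.

Otherwise take $c$ from Proposition \ref{prop:base-partite} and $s$ as in \eqref{eq:s}, with $\ell=r$. Let $H$ be given by that proposition for $r'=\lfloor r/(2s)\rfloor\ge m$. Form $H^{(s)}$, placing the $2s$ copies of $H$ in disjoint groups of $r'$ parts, and pad it to an $r$-partite $r$-graph. By Observation \ref{obs:product}, its cover number is at least $sc(r')^2=\Omega(r^2/s)=\Omega(rm\log m)$. The list in that observation has error at most $m^{-cs}\le k^{-2}$. Each of its sets has at most one vertex in each part, so it extends to a transversal.
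\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:partite}]
In the hypergraph of Theorem \ref{thm:list}, any $k$ edges are covered by a transversal from the list, so $\hp_r(k)=\Omega(F(r,k))$. Conversely, $\hp_r(k)\le\h_r(k,r)=O(F(r,k))$ by Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Theorems \ref{thm:connection} and \ref{thm:partite} give $\tc_r(\Gnp)\le\hp_r(k)=O(F(r,k))$ w.h.p. For $r\ge3$ they also give $\tc_r(\Gnp)>\hp_{r-1}(k)=\Omega(F(r-1,k))=\Omega(F(r,k))$ w.h.p. For $r=2$ the lower bound is trivial, since $F(2,k)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Put $k=r/\delta$ and $m=r/\log(1/\delta)$. If $\delta\ge1/r$, then $F(r,k)=\Theta(r^2)$. If $\delta<1/r$, then $\log k=\Theta(\log(1/\delta))$, so $F(r,k)=\Theta(r\lceil m\log(1+m)\rceil)$. In either case, the condition $\delta\ge e^{-r^{1-\eps}}$, which says that $m\ge r^\eps$, implies $F(r,k)=\Theta_\eps(r^2\log r/\log k)$. Both upper bounds now follow from \eqref{eq:DP} and the bound $\cp_r(\delta)=O(r^2)$ of \cite{KLLP}. As $\cp_r(\delta)\ge\tc_r(\delta)$, it remains to prove that $\tc_r(\delta)=\Omega(F(r,k))$, and we may assume that $r\ge3$.

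We use a variant of the colourings in \cite[Section 4]{BKS} and \cite[Section 3]{DP}. Take the $(r-1)$-partite hypergraph $H$ and the list given by Theorem \ref{thm:list} for $r-1$ and $k$. Let $G$ have an independent set with one vertex for each edge of $H$, and a clique of colour $r$ with $t$ vertices for each transversal in the list. Join an edge to a transversal whenever they intersect, using as the colour the index of a part in which they do so. The list has error at most $k^{-2}<\delta$, so $G$ has minimum degree at least $(1-\delta)|V(G)|$ for all large $t$.

In a tree of colour $i<r$, all the edges and transversals involved have the same vertex in part $i$ of $H$. A tree of colour $r$ contains at most one edge of $H$. In both cases the edges of $H$ covered by the tree have a common vertex. Hence $\tc_r(G)\ge\tau(H)=\Omega(F(r,k))$, and letting $t\to\infty$ completes the proof.
\end{proof}

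\section{Concluding remarks and open problems}\label{sec:conc}

We have not tried to optimise constants, and those in our lower bounds are very small. Both $\hp_r(k)$ and $\h_r(k,r)$ are at most $r^2$ for $k>r$, and we now know that they have order $r^2$ exactly when $\log k=O(\log r)$. For which $k$ are they $(1-o(1))r^2$?

Our results do not locate the point at which $\hp_r(k)$ becomes exactly $r$. By \cite{BKS}, the least such $k$ lies between $\Omega(2^r/\sqrt r)$ and $2^r$, and an argument that loses constant factors in the cover number cannot narrow this interval.

The lower bound in Theorem \ref{thm:general} holds for every $r$, but the matching upper bound needs $r$ not to be too large in terms of $k$ and $\ell$. It would be interesting to know whether this restriction can be removed.

Finally, Theorem \ref{thm:degree} leaves the order of $\cp_r(\delta)$ open when $\delta\le e^{-r^{1-o(1)}}$. At the end of this range the question contains the well-known problem of whether $O(r)$ monochromatic cycles always suffice to partition an $r$-edge-coloured complete graph.

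\end{document}
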